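\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{Example}[prop]{Example}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Brauer configuration algebras and trace forms]
{Brauer configuration algebras: the relations as the radical of a trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 16D50}
\keywords{Brauer configuration algebra, Brauer graph algebra, symmetric algebra, multiserial algebra, trace form}

\begin{abstract}
We give a short proof of the results of Green and Schroll that Brauer configuration algebras are finite dimensional, symmetric and multiserial, together with their description of the indecomposable projective modules. The proof rests on one computation in the path algebra, which identifies the ideal of relations with the radical of a trace form. The linear equations of this radical yield admissibility, symmetry and a basis simultaneously. We close by recovering the description of the radical cubed zero case in terms of graphs.
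\end{abstract}

\maketitle

\section*{Introduction}

Brauer graph algebras come from the modular representation theory of finite groups. They are tame, and a large part of their module theory can be read from a graph with cyclic orderings at its vertices; see the survey \cite{S}. In \cite{GS1}, Green and Schroll replaced the edges of the graph by polygons and obtained the Brauer configuration algebras. These are usually wild, but they remain symmetric and their projective modules are still assembled from uniserial pieces. Over an algebraically closed field they are the symmetric special multiserial algebras \cite{GS2}, and they have since been generalized by Li and Liu \cite{LL}.

The purpose of this paper is to give a simpler proof of the main results of \cite{GS1}, which we now state. The field $K$ is arbitrary. Polygons may have repeated vertices, and configurations need not be reduced. We write $\Lambda_\Gamma=KQ/I$ for the algebra of a Brauer configuration $\Gamma$.

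{\bf Theorem A.} \emph{Let $\Gamma$ be a Brauer configuration.
\begin{enumerate}
\item The algebra $\Lambda_\Gamma$ is finite dimensional and symmetric.
\item If $\Gamma$ is the disjoint union of $\Gamma'$ and $\Gamma''$, then $\Lambda_\Gamma\cong\Lambda_{\Gamma'}\times\Lambda_{\Gamma''}$.
\item If $\Gamma$ is connected, then $\Lambda_\Gamma$ is indecomposable.
\item Brauer graph algebras are the special case in which all polygons are $2$-gons.
\end{enumerate}}

{\bf Theorem B.} \emph{Let $\Gamma$ be a Brauer configuration.
\begin{enumerate}
\item The isomorphism classes of indecomposable projective $\Lambda_\Gamma$-modules are indexed by the polygons of $\Gamma$.
\item Let $P$ belong to a polygon with $r$ nontruncated vertices, counted with repetitions. Then $\rad(P)$ is a sum of $r$ uniserial submodules, any two of which meet in the simple module $\soc(P)$. The heart $\rad(P)/\soc(P)$ is a direct sum of $r$ nonzero uniserial modules.
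\end{enumerate}
This holds for right modules and for left modules.}

An algebra is \emph{multiserial} \cite{VHW} if the radical of each indecomposable projective left or right module is a sum of uniserial submodules with pairwise intersections zero or simple. Thus Theorem B contains the following.

{\bf Corollary C.} \emph{The algebra $\Lambda_\Gamma$ is multiserial.}

The earlier proofs start from the ideal $I$ and study the quotient by it. In \cite{GS1} one determines which paths are nonzero in $\Lambda_\Gamma$, then finds the socle, a symmetrizing form and a basis, and finally builds chains of uniserial modules and an exact sequence for $\rad(P)$. The closest argument to ours is the later proof of symmetry in \cite[Theorem 3.1]{GS3}. It checks admissibility by a case analysis, leaves to the reader that a linear form $\phi$ on $KQ$ descends to the quotient, and proves nondegeneracy there by a contradiction argument in two cases. It provides no basis, and for multiseriality one must return to \cite{GS1} or invoke \cite[Theorem A]{GS2}.

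We start from the form instead. Its radical
\[R=\{x\in KQ\mid \phi(xy)=0\text{ for all }y\in KQ\}\]
is automatically an ideal, and $\phi$ automatically induces a nondegenerate form on $KQ/R$. The equations defining $R$ involve pairwise disjoint sets of coordinates, so they can be solved by inspection, and the solutions are visibly generated by the relations of $\Lambda_\Gamma$. Hence $R=I$ (Theorem~\ref{thm-main}). This single step replaces the separate proofs of nonvanishing, admissibility, descent, nondegeneracy and linear independence. Theorem B then amounts to comparing subsets of a basis.

The ingredients have the following origins. The form $\phi$ is that of \cite{GS1,GS3}, and the use of the unique completion of a path to a cycle to isolate a coefficient appears in \cite{GS3}. Describing the arrows by a permutation is standard; see for instance \cite{LL}. Passing to the quotient by the radical of a linear form is the construction of the syntactic algebra of a formal series \cite{R}; see \cite{K} for series invariant under rotation. What we add is the direct computation of this radical and the resulting proof. No result of these papers is used.

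Sections~\ref{sec-config} and~\ref{sec-bca} recall the definitions and fix notation. Section~\ref{sec-prop} contains the proofs of Theorems A and B. Section~\ref{sec-r30} deals with the radical cubed zero case.

\section{Brauer configurations}\label{sec-config}

Let $\Gamma_0$ be a nonempty finite set of \emph{vertices} and $\Gamma_1$ a finite collection of labelled finite multisets of vertices, called \emph{polygons}. The \emph{valence} $\val(\alpha)$ of a vertex $\alpha$ is the total number of its occurrences in polygons. A \emph{multiplicity function} is a map $\mu\colon\Gamma_0\to\mathbb Z_{>0}$. An \emph{orientation} $\mathfrak o$ consists of a cyclic ordering of the occurrences of each vertex. We call $\alpha$ \emph{truncated} if $\val(\alpha)\mu(\alpha)=1$.

\begin{definition}[\cite{GS1}]
The tuple $\Gamma=(\Gamma_0,\Gamma_1,\mu,\mathfrak o)$ is a \emph{Brauer configuration} if
\begin{enumerate}
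\item[C1.] each vertex occurs in some polygon,
\item[C2.] each polygon has two or more vertices, counted with repetitions, and
\item[C3.] each polygon contains a nontruncated vertex.
\end{enumerate}
\end{definition}

If the polygons can be divided into two nonempty classes having no vertex in common, then $\Gamma$ is the \emph{disjoint union} of the two configurations so obtained. Otherwise $\Gamma$ is \emph{connected}. A polygon with a repeated vertex is \emph{self-folded}.

\section{Brauer configuration algebras}\label{sec-bca}

\subsection{The quiver}

The quiver $Q$ of $\Gamma$ has a vertex $v$, with trivial path $e_v$, for each polygon $V$. It has an arrow $a$ for each occurrence of a nontruncated vertex $\alpha$. This arrow starts at the polygon containing the occurrence and ends at the polygon containing the next occurrence of $\alpha$. Let $\sigma(a)$ be the arrow belonging to that next occurrence, and put $N(a)=\val(\alpha)\mu(\alpha)\ge2$.

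Then $\sigma$ is a permutation of the arrows, $N$ is constant on its orbits, and $\sigma^{N(a)}(a)=a$. Composing paths from left to right, we set
\[a^{[i]}=a\,\sigma(a)\cdots\sigma^{i-1}(a)\quad(i\ge1),\qquad w_a=a^{[N(a)]}.\]
We call the paths $w_a$ \emph{full cycles}. In the language of \cite{GS1}, $C=a^{[\val(\alpha)]}$ is the special $\alpha$-cycle beginning with $a$, and $w_a=C^{\mu(\alpha)}$. Let $\cW$ be the set of full cycles and $\cW_v$ the set of those starting at $v$. By C3, no $\cW_v$ is empty.

\subsection{The ideal of relations}

In this notation the relations of \cite[Section 2.2]{GS1} are the following.

\emph{Type one.} The differences $w-w'$ with $w,w'\in\cW_v$ for some $v$.

\emph{Type two.} The paths $w_aa=a^{[N(a)+1]}$.

\emph{Type three.} The paths $ab$ of length two with $b\ne\sigma(a)$.

\begin{definition}
Let $I$ be the ideal of $KQ$ generated by these relations. The \emph{Brauer configuration algebra} of $\Gamma$ is $\Lambda=\Lambda_\Gamma=KQ/I$.
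\end{definition}

We use the same symbol for a path and for its image in $\Lambda$.

\subsection{Full cycles}

The set of proper prefixes of full cycles is
\[\cP=\{e_v\mid v\in Q_0\}\cup\{a^{[i]}\mid a\in Q_1,\ 1\le i<N(a)\}.\]
It is disjoint from $\cW$, since a path $a^{[i]}$ determines $a$ and $i$. We need three facts.

\begin{enumerate}
\item[(F1)] \emph{If $p,q$ are paths with $pq\in\cW$, then $qp\in\cW$.} Indeed, if $pq=w_a$ and $p$ has length $i$, then $qp=w_{\sigma^i(a)}$.
\item[(F2)] \emph{A full cycle is determined by its last arrow.} Indeed, $w_a$ ends with $\sigma^{-1}(a)$.
\item[(F3)] \emph{A path lies outside $\cP\cup\cW$ if and only if it contains a relation of type two or three.} Indeed, the nontrivial paths containing no relation of type three are the $a^{[i]}$, and $a^{[i]}$ contains one of type two exactly when $i>N(a)$.
\end{enumerate}

\begin{Example}\label{ex}
Take $V_1=\{1,2,2\}$ and $V_2=\{1,3,4\}$, with $\mu(3)=3$ and all other multiplicities equal to $1$. There is only one orientation, and the vertex $4$ is truncated. The quiver has arrows $a\colon v_1\to v_2$ and $b\colon v_2\to v_1$, loops $c,d$ at $v_1$, and a loop $f$ at $v_2$. Here $\sigma=(a\ b)(c\ d)(f)$ and
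\[\cW_{v_1}=\{ab,cd,dc\},\quad \cW_{v_2}=\{ba,f^3\},\quad \cP=\{e_{v_1},e_{v_2},a,b,c,d,f,f^2\}.\]
\end{Example}

\section{Structure of Brauer configuration algebras}\label{sec-prop}

Let $J$ be the ideal of $KQ$ generated by the arrows. We use two textbook facts \cite[Chapters III and IV]{ARS}. First, suppose that $I$ is \emph{admissible}, that is, $J^n\subseteq I\subseteq J^2$ for some $n$. Then $\rad(\Lambda)=J/I$, the rings $e_v\Lambda e_v$ are local, and the modules $e_v\Lambda$ represent the indecomposable projective right modules without repetition. Second, an indecomposable projective module over a finite dimensional symmetric algebra is injective, and so has a simple socle.

\subsection{The radical of the trace form and a basis}

Write elements of $KQ$ as $x=\sum_p x_pp$, with $p$ running over the paths. Define the linear form $\phi\colon KQ\to K$ by $\phi(x)=\sum_{w\in\cW}x_w$. By (F1), $\phi(xy)=\phi(yx)$ for all $x,y\in KQ$.

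\begin{thm}\label{thm-main}
The ideal $I$ equals $R=\{x\in KQ\mid\phi(xy)=0\text{ for all }y\in KQ\}$. It is the space of solutions of the equations
\begin{equation}\label{eq}
x_p=0\quad(p\in\cP),\qquad\qquad \sum_{w\in\cW_v}x_w=0\quad(v\in Q_0).
\end{equation}
\end{thm}

\begin{proof}
The space $R$ is a two-sided ideal, because $\phi(zxz'y)=\phi(x\,z'yz)$. It is defined by the vanishing, for all paths $q$, of
\[\phi(xq)=\sum_{p\,:\,pq\in\cW}x_p.\]
For $q=e_v$ this sum is $\sum_{w\in\cW_v}x_w$. For nontrivial $q$, by (F2), it is either empty or a single coordinate $x_p$ with $p\in\cP$. Every $p\in\cP$ arises in this way, being a proper prefix of a full cycle. Thus $R$ is the solution space of \eqref{eq}.

This space is spanned by the relations of type one and the paths outside $\cP\cup\cW$. By (F3), these paths include the relations of types two and three, and they all lie in $I$. So $R$ is an ideal which contains the generators of $I$ and is contained in $I$. Hence $R=I$.
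\end{proof}

Let $z_v\in\Lambda$ be the common image of the elements of $\cW_v$.

\begin{cor}\label{cor-basis}
The set $\cP\cup\{z_v\mid v\in Q_0\}$ is a basis of $\Lambda$, the ideal $I$ is admissible, and $\Lambda$ is symmetric. In particular, Theorem A(1) holds.
\end{cor}

\begin{proof}
The left hand sides of \eqref{eq} define a linear map $KQ\to K^{\cP}\times K^{Q_0}$ with kernel $I$. It sends the paths in $\cP$, together with one path from each $\cW_v$, to the standard basis. This proves the first claim. All relations lie in $J^2$, and all paths of length greater than $\max_a N(a)$ satisfy \eqref{eq}, so $I$ is admissible. Finally, $I$ is the radical of the symmetric associative bilinear form $\phi(xy)$, which therefore induces a nondegenerate such form on $KQ/I$.
\end{proof}

Counting the basis also gives the formula of \cite[Proposition 3.13]{GS1}:
\[\dim_K\Lambda=2|\Gamma_1|+\sum_{\alpha\in\Gamma_0}\val(\alpha)\bigl(\val(\alpha)\mu(\alpha)-1\bigr).\]

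\begin{Example}
In Example~\ref{ex} we have $\phi(xf)=x_{f^2}$, $\phi(xf^3)=x_{e_{v_2}}$ and $\phi(xc^2)=0$, while $\phi(xe_{v_1})=x_{ab}+x_{cd}+x_{dc}$. There are ten equations in \eqref{eq}, and $\Lambda$ has dimension $10$.
\end{Example}

\subsection{Connected configurations and Brauer graphs}

\begin{proof}[Proof of Theorem A(2)--(4)]
(2) The quiver and the set of relations of $\Gamma$ are the disjoint unions of those of $\Gamma'$ and $\Gamma''$.

(3) Let $\epsilon$ be a central idempotent. As $e_v\Lambda e_v$ is local, $\epsilon e_v$ is $0$ or $e_v$; this divides the polygons into two classes. An arrow $a\colon u\to v$ is nonzero in $\Lambda$ and satisfies $(\epsilon e_u)a=a(\epsilon e_v)$, so its endpoints are in the same class. Two distinct polygons with a common vertex lie on a common full cycle, and hence are in the same class. Since $\Gamma$ is connected, one class is empty, and $\epsilon$ is $0$ or $1$.

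(4) View the edges of a Brauer graph as $2$-gons, a loop being a self-folded $2$-gon. The quiver and relations of Section~\ref{sec-bca} are then those defining the Brauer graph algebra \cite[Sections 2.3 and 2.4]{S}.
\end{proof}

As in \cite{GS1}, the graph consisting of one edge with two truncated endpoints is handled by convention in (4). It violates C3, and its algebra is declared to be $K[x]/(x^2)$, which is symmetric and uniserial.

\subsection{Indecomposable projective modules}

\begin{proof}[Proof of Theorem B]
Since $I$ is admissible, part (1) holds with $P=e_v\Lambda$ attached to the polygon $V$. The arrows starting at $v$ correspond to the $r$ occurrences of nontruncated vertices in $V$, and $\rad(P)$ is the sum of the $r$ modules $a\Lambda$ that they generate. By (F3) and Corollary~\ref{cor-basis}, $a\Lambda$ has the basis
\[a^{[1]},\ a^{[2]},\ \dots,\ a^{[N(a)-1]},\ a^{[N(a)]}=z_v.\]
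Right multiplication by the sum of all arrows sends each of these elements to the next, and sends $z_v$ to $0$. It is thus a single nilpotent Jordan block. Its invariant subspaces form a chain, so $a\Lambda$ is uniserial.

These $r$ bases are subsets of one basis of $\Lambda$, and any two share only $z_v$. Therefore $a\Lambda\cap b\Lambda=Kz_v$ for $a\ne b$, and
\[\rad(P)/Kz_v=\bigoplus_a\, a\Lambda/Kz_v.\]
Each summand is uniserial, and is nonzero because $N(a)\ge2$. The submodule $Kz_v$ is simple, so it is the socle of $P$, as $\Lambda$ is symmetric.

Reversing the orientation of $\Gamma$ reverses all arrows and all relations, and so produces $\Lambda^{\mathrm{op}}$. This gives the statement for left modules.
\end{proof}

Corollary C follows.

\section{The radical cubed zero case}\label{sec-r30}

We finish with \cite[Theorem 4.6]{GS1} and its converse. Let $G$ be a finite graph without isolated vertices; loops and multiple edges are allowed. Form a quiver $Q_G$ on the vertices of $G$ by replacing each edge that is not a loop by two opposite arrows $a,a'$, and each loop by one loop $b$. The paths $aa'$, $a'a$ and $b^2$ are called \emph{distinguished}. The \emph{canonical algebra} $A_G$ is the quotient of $KQ_G$ by the ideal generated by the differences of distinguished paths at a common vertex, the paths $cdc$ with $cd$ distinguished, and the paths of length two that are not distinguished.

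The configuration $\Gamma(G)$ has a vertex for each edge of $G$, of multiplicity $2$ for a loop and $1$ otherwise. For each vertex of $G$ it has a polygon listing the incident edges once each. If this list has only one entry, we add a new truncated vertex to it. All valences are at most $2$, so the orientation is unique.

\begin{thm}
We have $\Lambda_{\Gamma(G)}\cong A_G$. Up to isomorphism, the algebras $A_G$ are exactly the algebras $\Lambda_\Gamma$ for which $\rad^3(\Lambda_\Gamma)=0$ and no polygon of $\Gamma$ is self-folded.
\end{thm}

\begin{proof}
The quiver of $\Gamma(G)$ is $Q_G$, and its full cycles are the distinguished paths. The three families of relations of $A_G$ are then the relations of types one, two and three. This gives the isomorphism. No polygon of $\Gamma(G)$ is self-folded.

For any $\Gamma$, Theorem~\ref{thm-main} shows that the paths outside $I$ are those in $\cP\cup\cW$. Hence $\rad^3(\Lambda_\Gamma)=0$ if and only if $N(a)=2$ for every arrow $a$. This holds for $\Gamma(G)$. Conversely, suppose that it holds for $\Gamma$ and that no polygon is self-folded. Each nontruncated vertex then either has multiplicity $1$ and lies in two distinct polygons, or has multiplicity $2$ and lies in one. Regard it as an edge or a loop, respectively, of a graph $G$ with vertex set $\Gamma_1$. By C3, $G$ has no isolated vertex. The configurations $\Gamma$ and $\Gamma(G)$ differ only in their truncated vertices, so they have the same quiver and relations.
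\end{proof}

\end{document}
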